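\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\U}{\mathscr U}
\newcommand{\EL}{\mathscr L}
\newcommand{\Oh}{\mathscr O}
\newcommand{\PP}{\mathscr P}
\newcommand{\bE}{\mathbf E}
\newcommand{\W}{\mathbf W}
\newcommand{\M}{\mathfrak M}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\NS}{NS}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
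\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}

\title{Moduli for decorated sheaves with arbitrary reductive structure group and arbitrary stability parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct projective moduli spaces for decorated sheaves on a complex projective manifold without any restriction on the reductive structure group, its representation, or the real polynomial stability parameters, and show that only finitely many spaces occur as the parameters vary. Slopes may be measured with any K\"ahler class. Twisted representations of quivers are a special case.
\end{abstract}

\section*{Introduction}

Let $X$ be a projective manifold, $G$ a reductive linear algebraic group, and $W$ a $G$-module. We are interested in pairs $(\PP,\varphi)$ made of a principal $G$-bundle on $X$ and a section of the associated vector bundle $\PP(W)$. Kobayashi--Hitchin correspondences (\cite{Ba}, \cite{Mu}, \cite{AG}) relate the stable pairs to solutions of vortex equations. These equations depend on a K\"ahler metric, an invariant scalar product on the Lie algebra, and a central element, none of which has to be rational. From Algebraic Geometry, one would like to get a moduli scheme with a natural compactification for every choice of these data, and to learn how many different schemes arise.

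Schmitt \cite{S2}, continuing \cite{S1} and work of G\'omez and Sols \cite{GS}, constructed such moduli spaces for $G=\prod_{v\in V}\GL(r_v)$, a homogeneous representation, and an ample line bundle on $X$. His stability parameters are positive integers $\sigma_v$, a rational polynomial $\delta$ of degree less than $\dim X$, and rational multiples $\chi_v$ of $\delta$. He deduced the existence of moduli spaces for twisted representations of quivers.

Several of these restrictions have since been relaxed. General reductive groups are treated over curves in \cite{S4}. In higher dimensions, there are the undecorated singular principal bundles of \cite{S0}; for faithful representations into products of general linear groups, G\'omez, Fernandez Herrero, and Zamora \cite{GHZ} obtain their moduli spaces as proper algebraic spaces. For quivers, \'Alvarez-C\'onsul \cite{AC} admits polynomial coefficients, and Maslovari\'c and Sepp\"anen \cite{MS} admit several ample line bundles. Real polarizations have been studied for sheaves without decoration: Greb, Ross, and Toma \cite{GRT} found projective moduli spaces on threefolds, and proper algebraic spaces are constructed in \cite{GT2} and \cite{MPT}. Boundedness independently of $\delta$ was proved for a single decorated sheaf in \cite{S3}, and the question was pursued for decorated principal bundles and quiver sheaves in \cite{S5} and \cite{S6}.

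Here, we remove the restrictions on the group, the representation, and the parameters altogether. Fix an embedding $G\subset\prod_{v\in V}\GL(r_v)$. A \emph{singular $G$-bundle} is a tuple $(\E_v,v\in V)$ of torsion free sheaves of ranks $r_v$ with a reduction $\PP$ of the structure group to $G$ over the open set where they are locally free. A one parameter subgroup of the automorphism group of the generic fibre of $\PP$ defines decreasing filtrations $F_v^s$, $s\in\Z$, of the $\E_v$ by saturated subsheaves. Let $\sigma_v\succ0$ and $\chi_v$ be real polynomials of any degree. A pair $(\PP,\varphi)$ is \emph{semistable}, if
\[
\sum_{v\in V}\sum_{s\in\Z}s\cdot\bigl(\sigma_vP(F_v^s/F_v^{s+1})-\chi_v\rk(F_v^s/F_v^{s+1})\bigr)\preceq0
\]
for every one parameter subgroup under which $\varphi$ has a limit. Here, $P$ is the Hilbert polynomial for a polarization as in the Notation below, e.g., for a real ample class.

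\begin{Thm*}
Fix $G\subset\prod_v\GL(r_v)$, the module $W$, the polarization, and the Chern characters of the $\E_v$.

{\rm i)} For all $\ul\sigma$ and $\ul\chi$, the semistable pairs have a quasi-projective moduli space in which the stable pairs form an open subset. Its generalized Hitchin map is projective.

{\rm ii)} The pairs which are semistable for some $(\ul\sigma,\ul\chi)$ form a single bounded family, and only finitely many moduli spaces occur in {\rm i)}.
\end{Thm*}

This is a case of Theorem~\ref{main3}. It rests on Theorems~\ref{main1} and~\ref{main2}, which extend the main result of \cite{S2}. Quivers are treated in Theorem~\ref{main4}.

\begin{Rem*}
Let the $\sigma_v$ be real numbers, and choose the $G$-modules $\C^{r_v}$ irreducible. For real numbers $\theta_v$, put
\[
\chi_v:=\sigma_vP(\E_v)/r_v+\bigl(\theta_v-\sigma_v\mu(\E_v)\bigr)x^{n-1}/(n-1)!,\qquad n:=\dim X.
\]
Then, the above sum has degree at most $n-1$, and the coefficient of $x^{n-1}/(n-1)!$ is $\sum_{v,s}s\cdot(\sigma_v\deg-\theta_v\rk)(F^s_v/F_v^{s+1})$. For central one parameter subgroups, there are no further terms. This coefficient defines the slope stability of gauge theory. Thus, slope stable pairs are stable in our sense, whatever the K\"ahler class and the real parameters are.
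\end{Rem*}

The proof does not use a global linearization. We first replace an arbitrary filtration by one from a bounded family which is at least as destabilizing for \emph{all} parameters at once. The replacement is the solution of a convex minimization problem, in the spirit of the instability flag (\cite{Ke}, \cite{RR}) and its use in \cite{S3}. The criterion of Alper, Halpern-Leistner, and Heinloth \cite{AHH} then yields a separated algebraic space; compare \cite{GHZ} and \cite{HHJ}. For properness, we add a framing and decrease its parameter to zero through finitely many walls, a device modelled on \cite{Th}. Projectivity comes from an estimate for families over curves. Positivity arguments of this kind go back to Faltings \cite{Fa} and Bayer and Macr\`\i\ \cite{BM}. Nuer, Tajakka, and Tirabassi \cite{NTT} also deduce ampleness from a linear estimate on curves, in the setting of Bridgeland stability.

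\subsection*{Notation}
$X$ is a connected complex projective manifold of dimension $n\ge1$ with function field $K$, and $\Oh_X(1)$ is an auxiliary very ample line bundle. We order $\R[x]$ by the values at large arguments. A \emph{polarization} consists of a K\"ahler class $\omega$ and an ample class $\omega'\in\NS(X)_\R$. We fix one and set $\deg\E:=c_1(\E)\omega^{n-1}$, $\mu:=\deg/\rk$, and
\[
P(\E):=\sum_{j=0}^n\frac{x^j}{j!}\int_X\ch(\E)\td(X)\,\omega_j^j,\qquad
\omega_j:=\begin{cases}\omega,&j\ge n-1,\\ \omega',&j\le n-2.\end{cases}
\]
For a real ample class $\omega=\omega'$, this is the usual Hilbert polynomial. Every non-zero sheaf has $P\succ0$. The appendix contains the facts on boundedness and on good moduli spaces which we need.

\section{The set-up and the main results}

\subsection{Filtrations of $V$-split vector spaces}
Fix a finite set $V$ and positive integers $r_v$, $v\in V$. Put $r:=\sum r_v$ and $\Gamma:=\prod\GL(r_v)$. Let $M=(M_v,v\in V)$ be vector spaces of dimensions $r_v$ over an extension field of $\C$. A \emph{basis} $e=(e_1,\dots,e_r)$ of $M$ is a concatenation of bases of the $M_v$. Together with a weight vector $w=(w_v,v\in V)\in\R^r$, it defines a \emph{filtration} $F=F(e,w)$ by
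\[
F_v^s:=\langle\, e_j\in M_v\mid w_j\ge s\,\rangle,\qquad \gr^s_v:=F^s_v/F_v^{>s},\qquad s\in\R.
\]
We call $F$ \emph{integral}, if $w\in\Z^r$. Its \emph{steps} are the $F_v^s$ other than $0$ and $M_v$.

For a $\Gamma$-module $W$, let $M(W)$ be the associated vector space. The \emph{state} of $y\in M(W)$ in the basis $e$ is the set of weights $\gamma\in\Z^r$ of the diagonal torus for which $y$ has a non-zero component. The number
\[
\ord_F(y):=\min\{\,\langle\gamma,w\rangle\mid\gamma\text{ in the state of }y\,\},\qquad\ord_F(0):=\infty,
\]
is the order of $y$ for the induced filtration of $M(W)$, so it depends only on $F$.

Any two filtrations can be written as $F(e,w)$ and $F(e,w')$ with a common basis, and the Euclidean distance $d(F_v,F'_v):=|w_v-w_v'|$ does not depend on that basis. If it is at most $\beta$, then
\begin{equation}\label{incl}
F_v^{s+\beta}\subset F_v'^{\,s}\subset F_v^{s-\beta},\qquad s\in\R.
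\end{equation}

\subsection{$V$-split sheaves}
A \emph{$V$-split sheaf} will be a tuple $\E=(\E_v,v\in V)$ of torsion free sheaves of ranks $r_v$. Their Chern characters in $H^*(X,\mathbb Q)$ are fixed throughout. A \emph{filtration} of $\E$ is a filtration of its generic fibre. We also write $F^s_v$ for the corresponding saturated subsheaves and $\gr_v^s$ for their torsion free subquotients.

Let $\mathsf N$ be the quotient of $K_0(X)_\R$ by the classes $y$ with $\chi(y\otimes\mathscr A)=0$ for all line bundles $\mathscr A$. By Riemann--Roch, $y\in\mathsf N$ is determined by, and determines, the forms
\[
y^{(j)}(\xi_1,\dots,\xi_j):=\int_X\ch(y)\td(X)\,\xi_1\cdots\xi_j,\qquad\xi_i\in\NS(X)_\R,\quad j=0,\dots,n.
\]
So, $\mathsf N$ is finite dimensional. It is defined over $\mathbb Q$, and $\rk$, $c_1$ (by the Hodge index theorem), $\deg$, and $P$ are linear maps on it. For a filtration $F$, we put
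\[
[F_v]:=\sum_s s\cdot[\gr^s_v]\in\mathsf N.
\]
Note that $\rk[F_v]$ is the sum of the entries of $w_v$. For two filtrations,
\begin{equation}\label{int}
[F'_v]-[F_v]=\int_\R\bigl([F_v'^{\,s}]-[F^s_v]\bigr)\,ds,
\end{equation}
and the integrand vanishes outside a set of measure at most $2r\cdot d(F_v,F'_v)$.

\subsection{Decorated $V$-split sheaves}
A \emph{twisted module} is a finite sum $\W=\bigoplus_jW_j\otimes\mathscr N_j$ with arbitrary $\Gamma$-modules $W_j$ and line bundles $\mathscr N_j$ on $X$. On the open set $U$ where the $\E_v$ are locally free, we have the vector bundle $\E(\W):=\bigoplus_j\E(W_j)\otimes\mathscr N_j$. \emph{Sections of $\E(\W)$ are always taken over $U$}, and likewise in families.

Fix twisted modules $\W_1,\dots,\W_k$, $k\ge0$. A \emph{decorated sheaf} $\bE=(\E;\tau_1,\dots,\tau_k)$ consists of a $V$-split sheaf and non-zero sections $\tau_i$ of $\E(\W_i)$, each given up to a scalar. A \emph{family} over a scheme $S$ consists of an $S$-flat family of $V$-split sheaves, line bundles $\EL_i$ on $S$, and sections $\tau_i$ of $\E(\W_i)\otimes\pi_S^*\EL_i$ which are non-zero on all fibres.

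\subsubsection*{The semistability condition}
The \emph{parameters} are polynomials
\[
\sigma_v\succ0,\quad\chi_v\quad(v\in V),\qquad\delta_i\succ0\quad(i=1,\dots,k)
\]
in $\R[x]$, subject to no other condition. The \emph{class} of a filtration $F$ of $\bE$ is
\[
c(F):=\bigl(([F_v])_v,(\ord_F\tau_i)_i\bigr)\in\mathsf C:=\mathsf N^V\times\R^k.
\]
It does not involve the parameters. These enter through the linear map
\[
\Phi\colon\mathsf C\to\R[x],\qquad\Phi\bigl((y_v),(t_i)\bigr):=\sum_{v}\bigl(\sigma_vP(y_v)-\chi_v\rk y_v\bigr)+\sum_i\delta_it_i.
\]
We write $\Phi(F)$ for $\Phi(c(F))$. Let $Z$ be the largest central torus of $\Gamma$ which acts on each $\W_i$ by a character. We call $\bE$ \emph{semistable}, if $\Phi(F)\preceq0$ for all integral filtrations. It is \emph{stable}, if, moreover, equality occurs only for the filtrations given by one parameter subgroups of $Z$.

The sheaves $\bigoplus_s\gr_v^s$ and the leading terms of the $\tau_i$ form a decorated sheaf $\gr_F\bE$. \emph{S-equivalence} of semistable objects is generated by $\bE\sim\gr_F\bE$, for $F$ integral with $\Phi(F)=0$.

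\begin{Rem}
To recover the situation of \cite{S2}, let $k=1$, let the $\sigma_v$ be integers, and take for $\W_1$ the dual of the homogeneous representation considered there, twisted by $\Oh_X(m)$. Up to scaling, the weighted filtrations of \cite{S2} are the $F$ with $\sum\sigma_v\rk[F_v]=0$. For those, $-\Phi(F)$ is the quantity $M_{\ul\sigma,\ul\chi}+\delta\cdot\mu$ of that paper. It does not change when $\chi_v$ is replaced by $\chi_v+\sigma_v\nu$, $\nu\in\R[x]$. For a unique $\nu$, $\Phi$ becomes invariant under adding a constant to all weights, and then the two definitions agree. Since Hilbert polynomials rather than Chern characters are fixed in \cite{S2}, the moduli spaces there are finite disjoint unions of ours.
\end{Rem}

\subsubsection*{The first two main results}
By a \emph{moduli space}, we mean a good moduli space for the stack of families. In particular, it corepresents the functor of isomorphism classes.

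\begin{Thm}\label{main1}
{\rm i)} The decorated sheaves which are semistable for at least one choice of $(\ul\sigma,\ul\chi,\ul\delta)$ form a bounded family.

{\rm ii)} There is a finite set $\Xi\subset\mathsf C$, such that semistability, stability, and S-equivalence depend on the parameters only through the signs of the polynomials $\Phi(c)$, $c\in\Xi$.
\end{Thm}

\begin{Thm}\label{main2}
{\rm i)} For every choice of parameters, the semistable decorated sheaves have a moduli space $\mathscr M$ which is a projective scheme. Its closed points are the S-equivalence classes.

{\rm ii)} An open subscheme of $\mathscr M$ is a coarse moduli scheme for the stable objects.
\end{Thm}

\subsection{Applications to arbitrary reductive groups}
Let $G\subset\Gamma$ be a reductive subgroup, not necessarily connected, and let $\W_0,\dots,\W_k$ now be twisted $G$-modules. A \emph{decorated singular $G$-bundle} $(\E,\PP;\varphi,\tau_1,\dots,\tau_k)$ is a singular $G$-bundle with a section $\varphi$ of $\PP(\W_0)$ and non-zero sections $\tau_i$ of $\PP(\W_i)$, $i\ge1$. Only the latter are taken up to scalars, and $\varphi$ may vanish.

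A \emph{$G$-filtration} is a filtration defined by the weights of a one parameter subgroup $\lambda$ of the $K$-group $\mathrm{Aut}(\PP_K)$. The order of a section is the least weight of $\lambda$ occurring in it. An object is \emph{semistable}, if $\Phi(F)\preceq0$ for all $G$-filtrations with $\ord_F\varphi\ge0$. Stability and S-equivalence are defined as before with these filtrations. Here, $Z$ is the largest torus in $G$ which is central in $\Gamma$, acts trivially on $\W_0$, and acts by a character on each of the other $\W_i$.

Write $\W_0=\bigoplus W_j\otimes\mathscr N_j$, and choose non-constant generators $p_l$ of $\C[\bigoplus W_j]^G$ which are homogeneous on each summand. Then, $p_l(\varphi)$ extends to a section of a fixed line bundle $\mathscr N'_l$ on $X$. The \emph{generalized Hitchin map} sends our object to $(p_l(\varphi))_l\in\mathbb D:=\bigoplus_lH^0(X,\mathscr N'_l)$.

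\begin{Thm}\label{main3}
{\rm i)} For every choice of parameters, the semistable decorated singular $G$-bundles have a moduli space which is projective over $\mathbb D$. Its closed points are the S-equivalence classes, and an open subscheme is a coarse moduli scheme for the stable objects.

{\rm ii)} As the parameters vary, the semistable objects stay in one bounded family, and only finitely many notions of (semi)stability occur.
\end{Thm}

For $\W_0=0$, the moduli spaces are therefore projective.

\subsection{Applications to quivers}
Let $(V,A,t,h)$ be a finite quiver and $\G_a$, $a\in A$, coherent sheaves on $X$. A \emph{representation} is a $V$-split sheaf $\E$ with homomorphisms $f_a\colon\G_a\otimes\E_{t(a)}\to\E_{h(a)}$. Put $P_{\ul\sigma,\ul\chi}(\E):=\sum(\sigma_vP(\E_v)-\chi_v\rk\E_v)$ and $\rk_{\ul\sigma}(\E):=\sum\sigma_v\rk\E_v$. The representation is \emph{(semi)stable}, if
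\[
\rk_{\ul\sigma}(\E)\cdot P_{\ul\sigma,\ul\chi}(\F)\ (\preceq)\ \rk_{\ul\sigma}(\F)\cdot P_{\ul\sigma,\ul\chi}(\E)
\]
for all saturated subrepresentations $\F\ne0,\E$, the strict inequality defining stability.

\begin{Thm}\label{main4}
{\rm i)} For all polynomials $\sigma_v\succ0$ and $\chi_v$ in $\R[x]$, the semistable representations have a moduli space with a projective generalized Hitchin map to a vector space. Its closed points are the polystable representations, and the stable ones form an open subset.

{\rm ii)} As the parameters vary, the semistable representations stay in one bounded family, and only finitely many moduli spaces occur.
\end{Thm}

\section{The proofs}

\subsection{Proof of Theorem~\ref{main1}}

\subsubsection*{The parameter space}
\begin{Lem}\label{rep}
For a family $\E$ of $V$-split sheaves over a noetherian scheme $S$ and a twisted module $\W$, there is a coherent sheaf $\mathscr H$ on $S$, such that the sections of $\E_T(\W)\otimes\pi_T^*\EL$ correspond naturally to the homomorphisms $\mathscr H_T\to\EL$, for all $T\to S$ and all line bundles $\EL$ on $T$. In particular, the vanishing of a section is a closed condition.
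\end{Lem}
\begin{proof}
Every irreducible $\Gamma$-module is a direct summand of some $((\C^r)^\vee)^{\otimes a}\otimes(\det\C^r)^{\otimes b}$, and the assertion passes to sums and summands. The locally free locus commutes with base change, and its complement has codimension at least two in each fibre. So, sections of line bundles extend uniquely across that complement. For the above module, the sections in question are therefore the homomorphisms from $(\bigoplus\E_v)^{\otimes a}$ to a line bundle on all of $T\times X$. Now, apply \cite[7.7.8]{EGA}.
\end{proof}

For an integer $m_0$, consider the product of the open parts of the quot schemes which parameterize $m_0$-regular torsion free sheaves $\E_v$ with a basis of $H^0(\E_v(m_0))$. Over it, let $R$ be the fibre product of the schemes $\mathrm{Proj}(\mathrm{Sym}\,\mathscr H_i)$. It is quasi-projective and carries an action of $\mathbb G:=\prod_v\GL(h^0(\E_v(m_0)))$. The quotient $[R/\mathbb G]$ is the stack of $m_0$-regular decorated sheaves.

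\subsubsection*{Boundedness}
Let $\bE$ be any decorated sheaf. Let $F=F(e,w)$ consist of the Harder--Narasimhan filtrations of the $\E_v$ for the slope $\mu$, a factor $\G$ getting the weight $\mu(\G)-\mu(\E_v)$. By Proposition~\ref{bounded} ii), it suffices to bound $w$ for the objects in Theorem~\ref{main1} i).

Tensor products of $\mu$-semistable sheaves are $\mu$-semistable modulo torsion \cite{BS}. Hence, the graded piece of weight $s$ of $\E(\W_i)$ is, in codimension one, a sum of $\mu$-semistable sheaves of slopes at most $s+B$. Here, $B$ depends only on the fixed data. The leading term of $\tau_i$ is a non-zero section of such a piece, so that
\begin{equation}\label{almost}
\langle\gamma,w\rangle\ge-B\quad\text{for all $\gamma$ in the states of the }\tau_i.
\end{equation}

Suppose there is a sequence of objects, each semistable for some parameters, with $|w|\to\infty$. Pass to a subsequence along which the states and the signs of the differences $w_j-w_{j'}$ are constant, and each $|w_v|$ is either bounded or tends to infinity. Let $\Sigma\subset\R^r$ be the rational polyhedral cone of those $w'$ for which
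\begin{itemize}
\item $w'_j\ge w'_{j'}$ whenever $w_j\ge w_{j'}$,
\item $\langle\gamma,w'\rangle\ge0$ for all $\gamma$ in the states of the $\tau_i$,
\item the entries of each $w'_v$ add up to zero, and $w'_v=0$ whenever $|w_v|$ is bounded.
\end{itemize}
By \eqref{almost}, the vectors $w$ violate these conditions by bounded amounts. Hoffman's lemma \cite{Ho} says that the distance from $\Sigma$ is at most a constant times the largest violation. We thus find rational vectors $w'\in\Sigma$ with $|w-w'|$ bounded. The filtration $F':=F(e,w')$ satisfies
\[
\ord_{F'}\tau_i\ge0,\qquad\rk[F'_v]=0,\qquad\deg[F'_v]=\langle w_v,w'_v\rangle.
\]
If $|w_v|$ is bounded, then $[F'_v]=0$. For the other $v$, of which there is at least one, $\deg[F'_v]$ is eventually positive. Then, $\Phi(F')\succ0$ for all parameters. Clearing denominators, we get a contradiction. This proves i).

From now on, $m_0$ is so large that $R$ contains all these objects, and $\mathscr S$ is the set of decorated sheaves parameterized by $R$.

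\subsubsection*{Tame filtrations}
For a saturated subsheaf $\U\subset\E_v$, put $\dg\U:=\deg\U-\mu(\E_v)\rk\U$. A \emph{Pl\"ucker vector} of $\U$ is a generator of $\det\U_K\subset\bigwedge^{\rk\U}\E_{v,K}$.

Let $y$ be a finite collection of vectors in spaces associated with $\E_K$. A subspace of $\E_{v,K}\otimes\overline K$ is \emph{rigid} for $y$, if there are a basis $e$ over $\overline K$ and an index set $J$, such that the subspace equals $\langle\,e'_j\mid j\in J\,\rangle$ for \emph{every} basis $e'$ over $\overline K$ in which $y$ has the same states as in $e$. A rigid subspace is Galois invariant, so it comes from a saturated subsheaf of $\E_v$.

\begin{Lem}\label{rigid}
For every $b\ge0$, there is $b'\ge b$ with the following property. Let $\bE\in\mathscr S$, and let $\U_j$ be at most $r$ saturated subsheaves with $\dg\U_j\ge-b$ and Pl\"ucker vectors $p_j$. If $\U$ is one of the $\U_j$ or is rigid for the collection of the $\tau_i$ and $p_j$, then $|\dg\U|\le b'$.
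\end{Lem}
\begin{proof}
By Proposition~\ref{bounded} i), the data $(\bE,\U_j)$ are parameterized by a scheme $S$ of finite type. There are finitely many possibilities for the states and for $J$, and we fix one. By noetherian induction, it is enough to treat a dense open subset of an integral $S$. Over a dense open subset of $S\times X$, the subspaces $\langle\,e'_j\mid j\in J\,\rangle$, for bases $e'$ with the given states, form a constructible subset of a Grassmann bundle. If its geometric generic fibre over $S\times X$ is not a single point, the same holds over a dense open subset, and nothing occurs for general $s\in S$. Otherwise, it is generically a section and defines a saturated subsheaf of $\E_v$ on $S\times X$. For general $s$, the restriction of this subsheaf to $\{s\}\times X$ is saturated, has constant degree, and is the rigid subsheaf in question.
\end{proof}

\begin{Prop}\label{tame}
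There is a number $b$ with the following property. Call a filtration \emph{tame}, if all its steps have $\dg\ge-b$. For every filtration $F$ of an object of $\mathscr S$, there are tame filtrations $F^\flat$ and $F'$, such that, with $\beta_v:=d(F_v,F^\flat_v)$,
\begin{itemize}
\item[\rm a)] the steps of $F^\flat$ are steps of $F$, and $d(F'_v,F^\flat_v)\le\beta_v$;
\item[\rm b)] $\rk[F'_v]=\rk[F_v]$ and $\ord_{F'}\tau_i\ge\ord_F\tau_i$;
\item[\rm c)] $\deg[F'_v]-\deg[F_v]\ge\beta_v$.
\end{itemize}
\end{Prop}
\begin{proof}
With the notation of Lemma~\ref{rigid}, put $b_0:=0$, $b_{l+1}:=r(4rb_l'+1)$, and $b:=b_r$. As $F=F(e,w)$ has fewer than $r$ steps, there is an $l<r$, such that no step has $\dg$ in $[-b_{l+1},-b_l)$. Write
\[
w_v=\overline w_v\cdot\mathbf 1+\sum_j\alpha_j\Bigl(\mathbf 1_j-\frac{\rk\U_j}{r_v}\cdot\mathbf 1\Bigr),\qquad\alpha_j>0,
\]
where the $\U_j$ are the steps of $F_v$, and $\mathbf 1_j$ is the indicator vector of the basis elements in $\U_j$. Define $F^\flat=F(e,w^\flat)$ by omitting the terms with $\dg\U_j<-b_{l+1}$. The omitted $\alpha_j$ add up to at least $\beta_v/r$, whence
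\begin{equation}\label{gain}
\rk[F^\flat_v]=\rk[F_v],\qquad\deg[F^\flat_v]-\deg[F_v]\ge(4rb_l'+1)\beta_v.
\end{equation}

Consider all filtrations $F'=F(e',w')$ over $\overline K$ which satisfy b) and $d(F'_v,F_v^\flat)\le\beta_v$, $v\in V$. The filtration $F$ is one of them. Write $w_v^\flat=a_v\mathbf 1+\sum\alpha_j\mathbf 1_j$, summing over the remaining steps, and let $p_j$ be their Pl\"ucker vectors. Computing in a common basis, we find
\[
d(F'_v,F^\flat_v)^2=|w'_v|^2+|w^\flat_v|^2-2a_v\rk[F'_v]-2\sum_j\alpha_j\ord_{F'}(p_j).
\]
So, for any basis $e'$, our constraints define a closed convex set of vectors $w'$ which depends only on the states of the $\tau_i$ and $p_j$ in $e'$. There are finitely many such sets. Hence, some $F'$ minimizes $|w'|$. It is unique, because two different minimizers could be written in a common basis and averaged.

Every basis with the same states as $e'$ defines, with the same $w'$, a minimizer. Thus, the steps of $F'$ are rigid. In particular, $F'$ is defined over $K$, and the steps of $F'$ and $F^\flat$ have $|\dg|\le b_l'\le b$. Since $\rk[F'_v]=\rk[F_v^\flat]$, Formula~\eqref{int} gives $|\deg[F'_v]-\deg[F^\flat_v]|\le4rb'_l\beta_v$. Together with \eqref{gain}, this yields c).
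\end{proof}

\subsubsection*{Elementary filtrations}
Cut $\R^r$ into pointed rational cones by the hyperplanes $w_j=0$, $w_j=w_{j'}$, and $\langle\gamma-\gamma',w\rangle=0$, for distinct weights $\gamma,\gamma'$ of the $\W_i$. A filtration of an object of $\mathscr S$ is \emph{elementary}, if it is tame and its weight vector in some basis is the primitive generator of a ray of this fan. By Proposition~\ref{bounded} i), the classes of elementary filtrations form a finite set $\Xi$ of rational points of $\mathsf C$.

Let $F=F(e,w)$ be tame. Write $w=\sum t_lw^{l}$, $t_l>0$, with the generators $w^l$ of the cone which contains $w$ in its relative interior, and put $F_l:=F(e,w^l)$. The class is linear on this cone, so that
\begin{equation}\label{dec}
c(F)=\sum_lt_l\,c(F_l).
\end{equation}
Each step of $F_{l,v}$ equals $F^s_v$ for all $s$ in an interval of length at least $t_l$. In particular, the $F_l$ are elementary.

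\begin{Cor}\label{test}
Let $\bE\in\mathscr S$.

{\rm i)} If $\Phi\preceq0$ on the elementary filtrations of $\bE$, then $\Phi\preceq0$ on all filtrations. This remains true, if some $\delta_i$ are zero.

{\rm ii)} If $\bE$ is semistable, then $\Phi(F)=0$ holds if and only if $F$ is tame and $\Phi(F_l)=0$ for all $l$ in \eqref{dec}.
\end{Cor}
\begin{proof}
In Proposition~\ref{tame}, $\beta_v=0$ implies $F'_v=F_v$, and $\beta_v>0$ implies $P([F'_v]-[F_v])\succ0$. Hence, $\Phi(F')\succ\Phi(F)$, unless $F=F'$. Now, apply \eqref{dec} to $F'$.
\end{proof}

This proves Theorem~\ref{main1} ii).\qed

\subsection{Proof of Theorem~\ref{main2}}

\subsubsection*{Specialization of filtrations}
Formula \eqref{int} also holds for filtrations by arbitrary subsheaves. It shows that saturating such a filtration strictly increases $\sum_ssP(\gr_v^s)$, unless it was saturated already.

\begin{Lem}\label{spec}
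Consider a family over a discrete valuation ring and a filtration $F$ of its generic fibre. Put $\F^s_v:=\E_v\cap F^s_v$, and let $\overline F$ be the saturation of the induced filtration of the closed fibre. Then, $\Phi(\overline F)\succeq\Phi(F)$. If equality holds, then $\gr_\F$ is a family of decorated sheaves whose closed fibre is the graded object for $\overline F$.
\end{Lem}
\begin{proof}
The $\E_v/\F^s_v$ are flat, so the $\F^s_v$ restrict to subsheaves of the closed fibre with unchanged classes. At the generic point of the closed fibre, the $\F^s_v$ are direct summands, and an adapted basis shows $\ord_{\overline F}\tau_i\ge\ord_F\tau_i$. This gives the inequality. In the case of equality, no saturation is needed and the leading terms of the $\tau_i$ remain non-zero.
\end{proof}

By Corollary~\ref{test} i) and Chevalley's theorem, applied to the relative schemes of tame flags, the unstable locus in $R$ is constructible. If a curve lies generically in it, then, after a finite covering, there is a destabilizing filtration over its generic point. By Lemma~\ref{spec}, the locus is therefore closed. Let $R^{\rm ss}$ be its complement and $\M:=[R^{\rm ss}/\mathbb G]$. A filtered object over an extension field of $\C$ spreads out over a variety with constant class. So, we may use the semistability inequality and the next lemma over any such field.

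\begin{Lem}\label{graded}
Let $\bE$ be semistable and $F$ integral. Then, $\gr_F\bE$ is semistable if and only if $\Phi(F)=0$.
\end{Lem}
\begin{proof}
The grading and its negative define filtrations of $\gr_F\bE$ with classes $\pm c(F)$. This shows the necessity. Conversely, assume $\Phi(F)=0$, and let $F'$ be an integral filtration of $\gr_F\bE$ with $\Phi(F')\succ0$. The grading defines an action of $\C^*$ by automorphisms. Passing to the limit and using Lemma~\ref{spec}, we may assume that $F'$ consists of graded subsheaves. Choose a homogeneous basis adapted to $F'$, with degrees $w$ and $F'$-weights $w'$, and lift it to a basis $e$ of $\E_K$. For $N\gg0$, the filtration $F(e,Nw+w')$ of $\bE$ has class $Nc(F)+c(F')$, a contradiction.
\end{proof}

By the Rees construction, the morphisms $\Theta:=[\mathbb A^1/\C^*]\to\M$ thus correspond to semistable objects with an integral filtration satisfying $\Phi(F)=0$.

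\subsubsection*{The moduli space as an algebraic space}
We check the conditions of (M1) in the appendix. Let $A$ be a discrete valuation ring with uniformizer $\pi$. For $\Theta$-reductivity, we are given a semistable family over $A$ and a filtration of the generic fibre with $\Phi(F)=0$. Since the closed fibre is semistable, we have equality in Lemma~\ref{spec}. By Lemma~\ref{graded}, the Rees family of $\F$ is the required extension.

For S-completeness, let $(\E;\tau_i)$ and $(\E';\tau'_i)$ be semistable families over $A$ with the same generic fibre, so that we may assume $\tau_i=\pi^{o_i}\tau_i'$. The graded module
\[
\overline\E:=\bigoplus_{j\in\Z}(\E\cap\pi^j\E')\,t^{-j}
\]
over $A[s,t]/(st-\pi)$ is coherent. It is flat, because $(t,s)$ is a regular sequence on it. Its restrictions to the two axes are the Rees modules of the filtrations $F$ and $F'$ of the closed fibres by the images of $\E\cap\pi^j\E'$ and $\E'\cap\pi^j\E$, respectively. Its fibre at the origin is the sum of the sheaves $\gr_F^j\cong\gr_{F'}^{-j}$.

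At the generic point of the closed fibre, choose a basis $(e_j)$ of $\E$, such that $(\pi^{-w_j}e_j)$ is a basis of $\E'$. The components of weight $\gamma$ are related by $\tau'_{i,\gamma}=\pi^{\langle\gamma,w\rangle-o_i}\tau_{i,\gamma}$. Hence, $\ord_F\tau_i\ge o_i$ and $\ord_{F'}\tau'_i\ge-o_i$. For the saturations, we obtain
\[
\Phi(F^{\rm sat})+\Phi(F'^{\,\rm sat})\succeq0.
\]
By semistability, both terms vanish and all estimates are equalities. So, $F$ is saturated and $\ord_F\tau_i=o_i$. Thus, $(\overline\E;t^{-o_i}\tau_i)$ is an equivariant family of decorated sheaves. Its fibre at the origin is the graded object for $F$, which is semistable by Lemma~\ref{graded}.

We have obtained a separated good moduli space $\M\to\mathscr M$. By (M2) and the Hilbert--Mumford criterion, the closed orbit in a fibre of $R^{\rm ss}\to\mathscr M$ is reached from any point of the fibre by a morphism from $\Theta$. Hence, the points of $\mathscr M$ are the S-equivalence classes.

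An object is stable if and only if its orbit is closed and its automorphism group has dimension $\dim Z$. Indeed, a stable object has no non-trivial degeneration. Its automorphism group is then reductive, and all its one parameter subgroups lie in $Z$. Conversely, under these two conditions, $\Phi(F)=0$ implies $\gr_F\bE\cong\bE$, and the grading is a one parameter subgroup of $Z$. The stable objects are therefore those lying over the complement of the image of the closed set where $\dim\mathrm{Aut}>\dim Z$. Over this open subspace, each fibre is one orbit. This gives ii), once i) is known.

\subsubsection*{Properness}
Let $A$ be the local ring of a closed point on a smooth curve. By (M4), it suffices to extend a semistable object over its fraction field to a semistable family, after a finite extension of $A$.

Embed each $\E_v$ into $\Oh(m)^{\oplus r_v}$ over the fraction field, and intersect with $\Oh(m)^{\oplus r_v}$ over $A$. The closed fibre of the result embeds into $\Oh_X(m)^{\oplus r_v}$. After rescaling the $\tau_i$, we get a family of decorated sheaves over $A$. For $m'\gg0$, there are $r$ sections of $\bigoplus\E_v(m')$ which form a basis at the generic point of the closed fibre. Together with the $r$ homomorphisms $\bigoplus\E_v\to\Oh(m)$ just used, they form an additional decoration $\tau_0$. On both fibres,
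\[
\ord_F\tau_0=-\max_j|w_j|\qquad\text{for all }F=F(e,w).
\]
For $\vartheta\succ0$, let $\M_\vartheta\to\mathscr M_\vartheta$ be the semistable stack and its moduli space for the enlarged decoration and $\Phi_\vartheta:=\Phi+\vartheta\cdot\ord\tau_0$. Our generic fibre lies in $\M_\vartheta$ for every $\vartheta\succ0$. The closed fibre does so, if $\vartheta$ has large degree.

Let $\Xi$ be, for the moment, the finite set for the enlarged decoration. Choose polynomials $0=\vartheta_0\prec\dots\prec\vartheta_N$, with $\vartheta_N$ of large degree, among which are all positive solutions of the non-trivial linear equations $\Phi_\vartheta(c)=0$, $c\in\Xi$. Suppose that the generic fibre extends to a family in $\M_{\vartheta_j}$, $j\ge1$, and put $\vartheta:=(\vartheta_{j-1}+\vartheta_j)/2$. Corollary~\ref{test} i) shows:
\begin{itemize}
\item On every object of $\M_\vartheta$, we have $\Phi_{\vartheta_{j-1}}\preceq0$ and $\Phi_{\vartheta_j}\preceq0$.
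\item An object of $\M_{\vartheta_j}$ lies in $\M_\vartheta$ if and only if $\ord_F\tau_0\ge0$ for all integral $F$ with $\Phi_{\vartheta_j}(F)=0$.
\end{itemize}
Along the degeneration given by $F$, a vector in the line bundle $\EL_0$ is scaled by $t^{-\ord_F\tau_0}$. So, the second condition is the one in (M5), and $\mathscr M_\vartheta\to\mathscr M_{\vartheta_j}$ is projective. The morphism $\Spec A\to\mathscr M_{\vartheta_j}$ thus lifts to $\mathscr M_\vartheta$, compatibly with the generic fibre. By (M4), after a finite extension, the generic fibre extends to a family in $\M_\vartheta$. This family satisfies the inequalities for $\vartheta_{j-1}$. After $N$ steps, we reach $\vartheta_0=0$ and forget $\tau_0$. Hence, $\mathscr M$ is proper.

\subsubsection*{An estimate for families over curves}
Fix norms on $\mathsf N$, $\mathsf C$, and $\NS(X)_\R$. Choose very ample line bundles $H_1,\dots,H_\varrho$ which form a basis of $\NS(X)_\R$ in which $\omega'$ has positive coordinates. For $I=(i_1,\dots,i_j)$, $0\le j\le n-2$, and an integer $m$, put
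\[
\psi_I(y):=\chi\Bigl(y\otimes\Oh_X(m)\otimes\prod_{\nu=1}^j\bigl(1-[H_{i_\nu}^{-1}]\bigr)\Bigr),\qquad y\in\mathsf N.
\]
For $B>0$, define the closed convex cones
\begin{align*}
\mathsf Q&:=\{\,y\in\mathsf N\mid\rk y=0,\ |c_1(y)|\le B\deg y,\ \psi_I(y)\ge-B\deg y\text{ for all }I\,\},\\
\mathsf K&:=\mathsf Q^V\times\R_{\ge0}^k\subset\mathsf C.
\end{align*}

\begin{Lem}\label{pos}
We have $\Phi\succ0$ on $\mathsf K\setminus\{0\}$.
\end{Lem}
\begin{proof}
We must show $P(y)\succ0$ for $0\ne y\in\mathsf Q$. This is clear, if $\deg y>0$. Otherwise, $\deg y=0$ and $c_1(y)=0$, so the largest $j$ with $y^{(j)}\ne0$ is at most $n-2$. The numbers $y^{(j)}(H_{i_1},\dots,H_{i_j})=\psi_I(y)$ are non-negative and not all zero. Hence, the leading coefficient $y^{(j)}(\omega',\dots,\omega')/j!$ of $P(y)$ is positive.
\end{proof}

Let $C$ be a connected smooth projective curve of genus $g$. For a $C$-flat sheaf $\G$ on $C\times X$, put
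\[
z(\G):=[R\pi_{X*}\G]-(1-g)[\G_p]\in\mathsf N,\qquad p\in C.
\]
By Riemann--Roch, $\chi(z(\G)\otimes\mathscr A)=\deg\det R\pi_{C*}(\G\otimes\mathscr A)$ for vector bundles $\mathscr A$ on $X$, and $\rk z(\G)$ is the degree of $\G$ on $C_K:=C\times\Spec K$. A family $\bE_C=(\E;\EL_i,\tau_i)$ in $\M$ has the class
\[
c(\bE_C):=\bigl((z(\E_v))_v,(-\deg\EL_i)_i\bigr)\in\mathsf C.
\]
Index the Harder--Narasimhan filtration of the vector bundle $\E_v|_{C_K}$ by its slopes, and extend it to a filtration $\F_v$ by saturated subsheaves on $C\times X$. Choose an adapted basis at the generic point of $C\times X$. Choose $p\in C$ so general that the $\F^s_{v,p}$ are saturated and that this basis restricts to an adapted basis on the fibre $\bE_p$ with the same states. Let $F$ be the induced filtration of $\bE_p$, and take $F^\flat$, $F'$, and $\beta_v$ from Proposition~\ref{tame}. In what follows, the constants implied by $O(\cdot)$ are independent of $C$ and of the family.

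\begin{Prop}\label{curve}
One can choose $m$ and $B$ independently of $C$ and $\bE_C$, such that
\[
c(F')-c(\bE_C)\in\mathsf K\qquad\text{and}\qquad\beta_v\le\deg\bigl([F'_v]-z(\E_v)\bigr),\quad v\in V.
\]
\end{Prop}
\begin{proof}
On $C_K$, the leading term of $\tau_i$ maps $\EL_i^{-1}$ non-trivially to a semistable bundle of slope $\ord_F\tau_i$. Hence, $-\deg\EL_i\le\ord_F\tau_i\le\ord_{F'}\tau_i$. It remains to study $y:=[F'_v]-z(\E_v)$ for a fixed $v$. Its rank is zero, by Proposition~\ref{tame} b). Tame steps have only finitely many classes, so that \eqref{int} gives
\begin{equation}\label{lip}
[F'_v]-[F_v^\flat]=O(\beta_v).
\end{equation}

\emph{The first Chern class.} Let $\G$ be the graded piece of $\F_v$ of weight $s$. For general $x\in X$, its restriction $\G_x$ to $C\times\{x\}$ is semistable of slope $s$. By Faltings' theorem \cite{Fa}, there is a vector bundle $\mathscr B\ne0$ on $C$ with $H^*(\G_x\otimes\mathscr B)=0$ for one such $x$, and so for general $x$. The torsion free sheaf $\pi_{X*}(\G\otimes\mathscr B)$ is then zero, and $R^1\pi_{X*}(\G\otimes\mathscr B)$ is a torsion sheaf with class $\rk\mathscr B\cdot(s[\G_p]-z(\G))$. Summing over $s$, we see that $c_1([F_v]-z(\E_v))$ is the class of an effective $\R$-divisor. With Proposition~\ref{tame} c), this gives $\deg y\ge\beta_v$.

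By Proposition~\ref{bounded} i), each $-c_1(F^s_v)$ is effective up to a bounded class. By \eqref{int}, $c_1([F^\flat_v]-[F_v])$ is effective up to $O(\beta_v)$. In view of \eqref{lip}, the same is true for $c_1(y)$. The norm of an effective class is bounded by a multiple of its degree. Hence, $|c_1(y)|=O(\deg y+\beta_v)=O(\deg y)$.

\emph{The lower terms.} The steps of $F^\flat_v$ are steps of $F_v$, so $F_v^\flat$ extends to $C\times X$. Let $\G$ now be its graded piece of weight $s$. The quotients of $\E_v$ by the steps are flat over $C$ and have finitely many possible Hilbert polynomials. Thus, the fibres of the sheaves $\G$ over \emph{all} points of $C$ lie in a bounded family which does not depend on $\bE_C$. The same holds for their restrictions to the complete intersections of the types $I$. Choose $m$, such that the twists of all these restrictions by $\Oh_X(m)$ have no higher cohomology.

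Let $Y$ be a general complete intersection of type $I$. Its equations form a regular sequence on $\G$, and $\G|_{C\times Y}$ is torsion free. To see the latter, embed $\G$ into a vector bundle and choose the equations regular on the cokernel, too. Then, $\pi_{C*}(\G(m)|_{C\times Y})$ is a vector bundle of rank $\psi_I(\G_p)$ and degree $\psi_I(z(\G))$. It embeds into a finite sum of bundles $\G_x$, for general $x\in Y$. Their Harder--Narasimhan slopes are at most $s+\beta_v$. Hence,
\[
\psi_I(z(\G))\le(s+\beta_v)\cdot\psi_I(\G_p).
\]
Summing over $s$, we get $\psi_I([F_v^\flat]-z(\E_v))\ge-\beta_v\psi_I(\E_{v,p})$. By \eqref{lip} and $\beta_v\le\deg y$, we conclude that $\psi_I(y)\ge-B\deg y$, for $B$ large.
\end{proof}

\subsubsection*{The ample line bundle}
Let $\Xi_0$ and $\Xi_-$ be the subsets of $\Xi$ where $\Phi=0$ and $\Phi\prec0$, respectively. The convex hull of $-\Xi_-$ and the unit vectors of $\mathsf K$ is compact, and $\Phi\succ0$ on it, by Lemma~\ref{pos}. So, it misses the rational subspace spanned by $\Xi_0$. By separation, there is a \emph{rational} linear form $\ell$ on $\mathsf C$ with
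\begin{equation}\label{ell}
\ell=0\text{ on }\Xi_0,\qquad\ell\le-1\text{ on }\Xi_-,\qquad\ell(c)\ge|c|\text{ on }\mathsf K.
\end{equation}
Replacing $\ell$ by a multiple, we can write $-\ell$ as an integral combination of the forms $\chi(y_v\otimes\mathscr A)$ and $t_i$. Let $L$ be the corresponding tensor product of the line bundles $\det R\pi_*(\E_v\otimes\mathscr A)$ and $\EL_i^{-1}$ on $\M$. Its degree on a curve is $-\ell(c(\bE_C))$.

A one parameter group of automorphisms of a semistable object defines a filtration with $\Phi(F)=0$ and acts on $L$ with weight $-\ell(c(F))$. This is zero, by Corollary~\ref{test} ii). The automorphism groups have boundedly many components. So, after passing to a further multiple of $\ell$, the bundle $L$ descends to $\mathscr M$, by (M3).

\begin{Lem}\label{small}
For a family $\bE_C$ in $\M$, the degree $D$ of $L$ on $C$ is non-negative. There is a family $\bE'_C$ in $\M$ which induces the same morphism $C\to\mathscr M$, such that $c(\bE'_C)$ and the Harder--Narasimhan slopes of the bundles $\mathscr V_v:=\pi_{C*}\E'_v(m_0)$ are $O(D+1)$.
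\end{Lem}
\begin{proof}
Decompose $F'=F(e,\sum t_lw^l)$ as in \eqref{dec}. By \eqref{ell} and Proposition~\ref{curve},
\[
D=\ell\bigl(c(F')-c(\bE_C)\bigr)-\sum_lt_l\,\ell(c(F_l))\ \ge\ |c(F')-c(\bE_C)|+\sum_{\Phi(F_l)\prec0}t_l.
\]
In particular, $D\ge0$, and $\beta:=\max\beta_v=O(D)$. Put $F'':=F(e,\sum\lfloor t_l\rfloor w^l)$, where we only sum over those $l$ with $\Phi(F_l)=0$ and $t_l>4\beta$. This is an integral filtration with $\Phi(F'')=0$, and both $d(F_v'',F_v')$ and $c(F'')-c(\bE_C)$ are $O(D+1)$.

By \eqref{incl}, we have $F_v'^{\,s+2\beta}\subset F_v^s\subset F_v'^{\,s-2\beta}$. A step of $F''_v$ equals $F_v'^{\,s}$ on an interval of length greater than $4\beta$. Hence, it is a step of $F_v$. So, $F''$ extends to a filtration on $C\times X$ whose steps are steps of $\F$. By the choice of $p$, it has class $c(F'')$ on the generic fibre. On $C_K$, the slopes of its graded piece $\gr^s_v$ are $s+O(D+1)$.

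By Lemmas~\ref{spec} and~\ref{graded}, the graded object is a family in $\M$ over all of $C$, with the same image in $\mathscr M$. Twist it to
\[
\E'_v:=\bigoplus_s\gr^s_v\otimes\Oh_C(-s\cdot p),\qquad\EL'_i:=\EL_i\otimes\Oh_C(\ord_{F''}(\tau_i)\cdot p).
\]
This family has the class $c(\bE_C)-c(F'')$, and the slopes of $\E'_v|_{C_K}$ are $O(D+1)$. The bundle $\mathscr V_v$ embeds into a sum of restrictions $\E'_{v,x}$ with general $x\in X$. This bounds its slopes from above. As it has fixed rank and degree $O(D+1)$, they are also bounded from below.
\end{proof}

\begin{Lem}\label{height}
Let $T\subset\mathscr M$ be an integral closed subspace, $T^0\subset T$ a dense affine open subscheme, and $f\in\Oh(T^0)$. There is a constant $B_f$, such that $\deg(f|_C)\le B_f\deg(L|_C)$ for every smooth projective curve $C\to T$ whose image meets $T^0$.
\end{Lem}
\begin{proof}
Let $R^0\subset R^{\rm ss}$ be the preimage of $T^0$ and $R^1$ its closure, both reduced. For $m'\gg0$ and $N\gg0$, the linearized line bundle
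\[
\mathscr A:=\bigotimes_i\EL_i\otimes\bigotimes_v\bigl(\det\pi_*\E_v(m')\bigr)^{\otimes N}
\]
is ample on $R$. The ideal sheaf $\mathscr J\subset\Oh_{R^1}$ of denominators of $f$ is invariant and is trivial on $R^0$. For some $a$, the sheaf $\mathscr J\otimes\mathscr A^{\otimes a}$ is generated by a finite dimensional $\mathbb G$-module $W$ of sections. We get equivariant homomorphisms $u,fu\colon W\otimes\Oh_{R^1}\to\mathscr A^{\otimes a}$, with $u$ surjective over $R^0$.

Both sides of the asserted inequality are multiplied by the degree of a covering of $C$. By (M4), we may therefore assume that $C$ carries a family, and we take the one from Lemma~\ref{small}. It factorizes over $[R^1/\mathbb G]$. The module $W$ gives a bundle $\mathscr W$ on $C$ which is associated with the $\mathscr V_v$ by a fixed representation. So, its slopes are $O(D+1)$. The degree of $\mathscr A$ is linear in $c(\bE'_C)$, hence $O(D+1)$ as well. Let $\mathscr I\ne0$ be the image of $u\colon\mathscr W\to\mathscr A^{\otimes a}$. Then, $f|_C$ is a quotient of two sections of $\mathscr A^{\otimes a}\otimes\mathscr I^{-1}$, and
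\[
\deg(f|_C)\le a\deg(\mathscr A|_C)-\mu_{\min}(\mathscr W)\le B_f(D+1).
\]
Apply this to coverings of $C$ of large degree to remove the summand $1$.
\end{proof}

We can now conclude. By (M4) and Lemma~\ref{small}, $L$ is nef. Let $T$ be as above, of dimension $d\ge1$, and let $f_1,\dots,f_q$ generate $\Oh(T^0)$. Choose a smooth projective birational model $T'\to T$ on which they define a morphism to $(\mathbb P^1)^q$. The pullback $H$ of $\Oh(1,\dots,1)$ is nef, and $H^d>0$. By Lemma~\ref{height}, there is $B'>0$ with $H\cdot C\le B'L\cdot C$ for all curves in $T'$ which meet the preimage of $T^0$. Apply this to general complete intersections of ample $\mathbb Q$-divisors which tend to $H$ and $L$. In the limit,
\[
H^{i+1}L^{d-1-i}\le B'\cdot H^iL^{d-i},\qquad i=0,\dots,d-1.
\]
Thus, $L^d\cdot T\ge H^d/B'^d>0$. By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{Ko}, $L$ is ample, and $\mathscr M$ is a projective scheme.\qed

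\subsection{Proof of Theorem~\ref{main3}}

\subsubsection*{The case $G=\Gamma$}
As in \cite{S2}, we add a scalar to $\varphi$. Consider a further decoration $\tau_0=(\varphi,\varepsilon)$ for the twisted module $\W_0\oplus\Oh_X$. Give it a parameter $\delta_0$ whose degree exceeds the degrees of all values of $\Phi$. Semistability then means that $\ord_F\tau_0\le0$ for all integral $F$, and that $\Phi(F)\preceq0$ in the case of equality. The locus $\varepsilon\ne0$ is the stack of objects $(\E;\varphi,\tau_1,\dots,\tau_k)$. On it, $\ord_F\tau_0=\min(\ord_F\varphi,0)$, so that the two notions of semistability agree.

Suppose that $\varepsilon$ and all $p_l(\varphi)$ vanish. Then, the generic value of $\tau_0$ lies in the null cone. By Kempf's theorem \cite{Ke}, it is driven to zero by a one parameter subgroup defined over $K$, and the object is unstable. Hence, $(p_l(\varphi),\varepsilon)$ defines a morphism from the projective moduli space of Theorem~\ref{main2} to the weighted projective space of $\mathbb D\oplus\C$, with weights $\deg p_l$ and $1$. The preimage of the chart $\{\varepsilon\ne0\}=\mathbb D$ is the moduli space we want. It is projective over $\mathbb D$.

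\subsubsection*{The general case}
The affine variety $\Gamma/G$ is a closed orbit in some $\Gamma$-module $W_*$. A reduction $\PP$ is the same as a section $\rho$ of $\E(W_*)$ with values in this orbit. Every $G$-module is a direct summand of the restriction of a $\Gamma$-module. So, we may realize each $\W_i$ as a summand of a twisted $\Gamma$-module $\W'_i$.

Apply the previous case to $W_*\oplus\W'_0,\W'_1,\dots,\W'_k$. The orbit $\Gamma/G$ is the zero scheme of an equivariant polynomial map from $W_*$ to a $\Gamma$-module. Given $\rho$, there are projectors on the $\E(\W'_i)$ with kernels $\PP(\W_i)$. By Lemma~\ref{rep}, the decorated singular $G$-bundles therefore form a closed substack.

To compare the semistability conditions, we show that an integral filtration $F$ is a $G$-filtration if and only if $\ord_F\rho\ge0$. One direction is clear. For the other, let $\lambda$ be a one parameter subgroup over $K$ which defines $F$. The limit $\rho':=\lim_{t\to0}\lambda(t)\rho$ exists and lies in the geometric orbit of $\rho$, because this orbit is closed. By \cite[Theorem 3.3]{BMRT}, such a limit is of the form $u\rho$, with $u$ a $\overline K$-point of the unipotent radical of the parabolic subgroup of $\lambda$. These $u$ form a torsor under a unipotent $K$-group, so one of them is defined over $K$. Then, $u^{-1}\lambda u$ fixes $\rho$ and defines $F$.

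By (M2), we obtain the moduli space as a closed subscheme of the one for $\Gamma$. Each $\Gamma$-invariant of $(\rho,\varphi)$ is a $G$-invariant of $\varphi$. So, the projective Hitchin map for $\Gamma$ factorizes over the Hitchin map for $G$, which is therefore projective, too. The description of the closed points and of the stable locus in the proof of Theorem~\ref{main2} used only (M2) and the correspondence between filtrations and morphisms from $\Theta$. It applies unchanged. Part ii) follows from Theorem~\ref{main1}, since the auxiliary modules do not depend on the parameters.\qed

\subsection{Proof of Theorem~\ref{main4}}
Choose surjections $\Oh_X(-m)^{\oplus b}\to\G_a$, and put
\[
\W_0:=\bigoplus_{a\in A}\Hom(\C^{r_{t(a)}},\C^{r_{h(a)}})^{\oplus b}\otimes\Oh_X(m).
\]
A tuple $(f_a)$ defines a section $\varphi$ of $\E(\W_0)$. It is determined by $\varphi$, also in families, because a flat family of torsion free sheaves has no sections supported in the complement of $U$. Over a family of $V$-split sheaves, both kinds of data are represented by linear schemes (\cite[7.7.8]{EGA} and Lemma~\ref{rep}). A linear monomorphism between these is a closed embedding, by Nakayama's lemma. So, the representations form a closed substack of the stack of pairs $(\E,\varphi)$.

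Replace $(\sigma_v,\chi_v)$ by
\[
\bigl(\rk_{\ul\sigma}(\E)\,\sigma_v,\ \rk_{\ul\sigma}(\E)\,\chi_v+P_{\ul\sigma,\ul\chi}(\E)\,\sigma_v\bigr).
\]
Then, $P_{\ul\sigma,\ul\chi}(\E)=0$, and (semi)stability reads $P_{\ul\sigma,\ul\chi}(\F)\,(\preceq)\,0$. An integral filtration has $\ord_F\varphi\ge0$ if and only if all $F^s$ are subrepresentations, and $\Phi(F)=\sum_{s\in\Z}P_{\ul\sigma,\ul\chi}(F^s)$. Hence, semistability is the one of Theorem~\ref{main3}, for $G=\Gamma$ and $k=0$. That theorem and (M2) give the moduli space, the projective Hitchin map, and ii). The closed orbits are those of the representations which are isomorphic to the sum of their Jordan--H\"older factors. Among them, the stable ones are those with one-dimensional automorphism group, and they form an open subset as before.\qed

\section{Appendix: Auxiliary results}

\subsection{Boundedness for a K\"ahler class}
The proof of ii) adapts the method of moving the polarization along a segment from \cite{GT1} and \cite{GRT}.

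\begin{Prop}\label{bounded}
{\rm i)} The class $\xi$ of an effective $\R$-divisor satisfies $|\xi|=O(\xi\omega^{n-1})$. If $\E$ runs through a bounded family of torsion free sheaves and $\U\subset\E$, then $-c_1(\U)$ is effective up to a bounded class. The saturated $\U$ whose degree is bounded from below form a bounded family.

{\rm ii)} The torsion free sheaves with fixed Chern character and $\mu_{\max}$ bounded from above form a bounded family.
\end{Prop}
\begin{proof}
Let $H:=c_1(\Oh_X(1))$.

i) All real $(n-1,n-1)$-classes close to $\omega^{n-1}$ are represented by positive forms. This gives the first claim. For fixed $m$ and $N$, we have $\E\subset\Oh_X(m)^{\oplus N}$. So, $m\rk(\U)H-c_1(\U)$ is effective. A lower bound for $\deg\U$ thus bounds $c_1(\U)$, and Grothendieck's lemma \cite[Lemma 1.7.9]{HL} applies.

ii) We may assume $n\ge2$. Put $\omega_s:=(1-s)\omega+sH$, $s\in[0,1]$, and let $g(s)$ be $\mu_{\max}(\E)-\mu(\E)$, computed with $\omega_s$. Let $\G_j$ be the Harder--Narasimhan factors for $\omega_s$, and put $\xi_j:=c_1(\G_j)/\rk\G_j-c_1(\E)/\rk\E$. Then, $|\xi_j\omega_s^{n-1}|\le\rk\E\cdot g(s)$. The discriminants satisfy
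\[
\frac{\Delta(\E)}{\rk\E}=\sum_j\frac{\Delta(\G_j)}{\rk\G_j}-\sum_j\rk\G_j\cdot\xi_j^2.
\]
By the Bogomolov inequality $\Delta(\G_j)\omega_s^{n-2}\ge0$ \cite{BS}, the number $-\sum\rk\G_j\cdot\xi_j^2\omega_s^{n-2}$ is bounded from above. By the Hodge index theorem, the form $2(\xi\omega_s^{n-1})^2/\omega_s^n-\xi^2\omega_s^{n-2}$ is positive definite, uniformly in $s$. Hence, $|\xi_1|=O(1+g(s))$, and, for a constant $B$,
\[
g(s')\ge\xi_1\omega_{s'}^{n-1}\ge g(s)-B|s-s'|\,(1+g(s)).
\]
So, $1+g(s)\le2(1+g(s'))$ for $|s-s'|\le1/(2B)$. Thus, $g(1)$ is bounded in terms of $g(0)$, and Maruyama's theorem \cite[Theorem 3.3.7]{HL} applies.
\end{proof}

\subsection{Good moduli spaces}
Let $\M=[R/\mathbb G]$, with $R$ quasi-projective over $\C$ and $\mathbb G$ reductive.

\medskip\noindent
(M1) \cite[Theorem A]{AHH} The stack $\M$ has a separated good moduli space if and only if it is $\Theta$-reductive and S-complete. This means that, for every discrete valuation ring $A$ with uniformizer $\pi$, a morphism to $\M$ from the complement of the closed point of
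\[
[\Spec A[t]/\C^*]\qquad\text{or}\qquad[\Spec(A[s,t]/(st-\pi))/\C^*]
\]
extends over that point. Here, $s$ and $t$ have the weights $1$ and $-1$.

\medskip
Now, let $q\colon\M\to\mathscr M$ be a good moduli space.

\medskip\noindent
(M2) \cite{Al} The algebraic space $\mathscr M$ is of finite type, and $q$ is surjective, closed, and universal for morphisms to algebraic spaces. The morphism $R\to\mathscr M$ is affine, with one closed orbit in each fibre. A closed substack has its scheme theoretic image as good moduli space, and the preimage of an open subspace has that subspace.

\medskip\noindent
(M3) \cite[Theorem 10.3]{Al} A line bundle on $\M$ descends to $\mathscr M$, if the automorphism groups of the closed points act trivially on its fibres.

\medskip\noindent
(M4) \cite[Theorem A.8]{AHH} Given $\Spec A\to\mathscr M$, any lift of the generic point to $\M$ extends to a lift over a discrete valuation ring dominating $A$ in a finite extension of the fraction field. Consequently, a morphism from a smooth projective curve to $\mathscr M$ lifts to $\M$ after a finite covering. Indeed, lift it generically, and pass to a Galois covering which dominates the extensions needed at the finitely many remaining points.

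\medskip\noindent
(M5) Let $\EL$ be a line bundle on $\M$. Remove from $R$ those points for which a one parameter subgroup drives a non-zero vector of the fibre of $\EL$ into the zero section. The remaining open substack has the good moduli space $\mathrm{Proj}\bigoplus_{d\ge0}q_*\EL^{-d}$, which is projective over $\mathscr M$. \'Etale locally on $\mathscr M$, this is the Hilbert--Mumford criterion in the form of \cite{Ke}, for the affine total space of $\EL$ and its zero section.

\section{Appendix: A remark on the polarization}
For a K\"ahler class $\omega$ outside $\NS(X)_\R$, one may also wish to use the polynomial $\int_X\ch(\E)\td(X)e^{x\omega}$. If $n\le3$, this is our $P$ for a suitable $\omega'$: take the class in $\NS(X)_\R$ with the same degrees on curves as $\omega$, which is ample by Kleiman's criterion. For $n\ge4$, we have not treated this variant. It has the same slope stable objects as ours.

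\end{document}
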